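\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eo}{\varepsilon_0}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Giant Goodstein principles up to $\Pi^1_1$ transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weiermann defined three Goodstein principles from the extended Ackermann functions with indices below $\eo$. We let the indices range below any epsilon number $\La$ of Buchholz's notation system, extended to the first fixed point of $\nu\mapsto\Om_\nu$, and determine the exact ordinal of all three principles. One has ordinal $\La$. The other two have an explicit larger ordinal $\La^+$. In particular, indices below the ordinal of $\ID_n$ give principles with the strength of $\ID_{n+1}$, for every $n$. Indices below the ordinal of $\Pi^1_1\text{-}\mathrm{CA}_0$ give principles unprovable in $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$, and the whole system gives principles unprovable in $\Pi^1_1\text{-}\mathrm{TR}_0$.
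\end{abstract}

\section{Introduction}

This paper contributes to the search for natural statements about finite numbers that strong theories cannot prove. The model is Goodstein's theorem \cite{Goodstein}. One writes a number in hereditary base $k$ notation, raises the base, subtracts one, and repeats. The process always reaches zero, but $\mathrm{PA}$ does not prove this \cite{KP}.

Weiermann \cite{W} replaced exponentiation by the extended Ackermann functions and represented numbers as $A_\al(k,b)+l$ with $\al<\eo$. When $k$ is raised, one may change the base hereditarily in both $\al$ and $b$, in $b$ alone, or in $\al$ alone. This gives three principles. His main theorem says that the first is unprovable in $\ID_1$, and it records unprovability in $\mathrm{PA}$ for the other two. He calls the first and third \emph{giant}. The second is an \emph{illusionary giant}, since it is no stronger than Goodstein's own theorem.

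Other Goodstein principles of Bachmann--Howard strength appear in \cite{AWW,Fast,Fractal,Ouroboros}. The strongest result of this kind known to us is due to Gjetaj and Weiermann \cite{GW}. They use a Hardy type hierarchy up to the Bachmann--Howard ordinal and obtain independence from $\ID_2$.

We keep the recursion, the normal forms and the three base changes of \cite{W}, and let the indices range below an epsilon number $\La=\psi_0(\kappa)$ of Buchholz's notation system with arbitrary subscripts. We prove that the second principle has ordinal $\La$, and that the first and third have ordinal $\La^+=\psi_0(\kappa^+)>\La$. Here $\kappa^+$ arises from $\kappa$ by moving every level up by one, so that $\om$ becomes $\Om$, $\Om$ becomes $\Om_2$, and so on, also inside subscripts. Some values are:
\[
\begin{array}{l|l}
\text{index bound }\La&\text{ordinal }\La^+\\ \hline
\eo&|\ID_1|\\
|\ID_n|=\psi_0(\Om_{n+1})&|\ID_{n+1}|=\psi_0(\Om_{n+2})\\
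|\Pi^1_1\text{-}\mathrm{CA}_0|=\psi_0(\Om_\om)&\psi_0(\Om_\Om)\\
|\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}|=\psi_0(\Om_{\om+1})&\psi_0(\Om_{\Om+1})
\end{array}
\]
The gap between $\La$ and $\La^+$ first closes at the limit of the whole system, which is the ordinal of $\Pi^1_1\text{-}\mathrm{TR}_0$. Below that limit we also show that the giant principles are equivalent to a one consistency statement.

The paper has two parts. In the first we prove that base change is monotone and preserves normal forms. This holds for all fundamental sequences satisfying five conditions. The standard sequences below $\eo$ satisfy them, so the principles of \cite{W} are a special case. So do the norm based sequences of Buchholz, Cichon and Weiermann \cite{BCW}, on the whole system. The main tool is an order theoretic description of the indices that occur in normal forms. It takes the place of the analysis of ordinal contexts in \cite{W,GW}.

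In the second part we prove termination and independence. The shift by one level is familiar from the comparison of the slow and fast growing hierarchies \cite{Girard,Wainer}; see \cite{APW} for a functorial account. Our ordinal assignment extends the idea of the one in \cite{W}. For the lower bound we simulate primitive recursive descending sequences, in the spirit of \cite{Goodstein,RathjenG}.

\section{Goodstein sequences for the Ackermann function with Buchholz indices}

A \emph{term} is a formal sum
\[
\al=\psi_{\mu_1}(\xi_1)\cdot n_1+\cdots+\psi_{\mu_r}(\xi_r)\cdot n_r\qquad(r\ge0)
\]
where the $\mu_i,\xi_i$ are terms and the $n_i$ are positive integers. The \emph{coefficients} of $\al$ are the $n_i$ and, hereditarily, the coefficients of the $\mu_i$ and $\xi_i$. The \emph{norm} $N\al$ is their sum, counted with repetition. The \emph{code} of a term is the word given by
\[
w(0)=\bullet,\qquad w(\psi_\mu(\xi)\cdot n+\eta)=\psi\;w(\mu)\;w(\xi)\;n\;w(\eta).
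\]
Terms are ordered by the lexicographic order of their codes, where $\bullet<\psi$.

Let $G_\sigma\al$ be the union of the sets $\{\xi_i\}\cup G_\sigma\mu_i\cup G_\sigma\xi_i$ over all $i$ with $\mu_i\ge\sigma$. We put $\al\in OT$ if all $\mu_i,\xi_i$ are in $OT$, the pairs $(\mu_i,\xi_i)$ decrease strictly in the lexicographic order, and $G_{\mu_i}\xi_i<\xi_i$ for all $i$. For subscripts up to $\om$ this is the system of \cite{B86}. We use its usual extension to arbitrary subscripts (compare \cite{BS}).

The set $OT$ is primitive recursive and well ordered, and we identify its terms with the ordinals they denote. Thus $1=\psi_0(0)$, $\om=\psi_0(1)$, $\Om_\mu=\psi_\mu(0)$ for $\mu>0$, and $\Om=\Om_1$. The countable terms form an ordinal $\Theta$, the collapse of the first fixed point of $\nu\mapsto\Om_\nu$. Below $\eo=\psi_0(\Om)$ the terms are Cantor normal forms, with $\psi_0(\xi)=\om^\xi$. Greek letters now denote elements of $OT$. Note that $N(\al+1)=N\al+1$ and that only finitely many terms have a given norm.

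A \emph{shift} is a strictly increasing $f:\mathbb N\to\mathbb N$ with $f(1)=1$. Let $\al^f$ result from applying $f$ to all coefficients of $\al$. This operation preserves the order and commutes with $G$, so it embeds $OT$ into itself. Hence $\al\le\al^f$. Moreover $(\al+1)^f<\al^f+\om$. So if $\la$ is a limit, the least $\mu$ with $\mu^f\ge\la$ is a limit, and $\mu\le\la$.

Give the symbols $\bullet,\psi,n$ the weights $0,1,n-1$. Then $N\al$ is the weight of $w(\al)$. For $\al>0$ write $w(\al)=usv$, where $s$ is the last symbol of positive weight. Put $s^-=\bullet$ if $s=\psi$, and $s^-=s-1$ otherwise. Let $\al^\circ$ be the term whose code is $us^-$ followed by symbols of weight $0$.

\begin{lem}\label{circ}
Let $\al>0$.
\begin{enumerate}
\item $N\al^\circ=N\al-1$. The code of every term in $[\al^\circ,\al)$ begins with $us^-$, so such a term has norm at least $N\al^\circ$.
\item $\al^\circ\in OT$.
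\end{enumerate}
\end{lem}
Proof. The first assertion holds because $\al$ is the least term whose code begins with $us$.

The passage to $\al^\circ$ lowers a coefficient or deletes a summand $1$. Each subterm $\xi$ containing this place turns into $\xi^\circ$, and only its last summand is lowered or deleted. So sums remain decreasing. If the place lies in the subscript of $\psi_\sigma(\xi)$, then $\xi=0$ and the condition on $G$ is trivial. Suppose it lies in $\xi$, and let $\eta\in G_\sigma\xi^\circ$. Then $\eta$ is at most some element of $G_\sigma\xi$, so $\eta<\xi$. As a proper subterm, $\eta$ has smaller norm than $\xi^\circ$. The first assertion gives $\eta<\xi^\circ$.\eop

{\bf Convention.} We fix a countable epsilon number $\La\le\Theta$ and an integer $k_0\ge3$ larger than all coefficients of $\La$. If $\La=\Theta$, any $k_0\ge 3$ will do. Bases $k$ satisfy $k\ge k_0$, and all indices of Ackermann functions are below $\La$.

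\begin{defi}
A system of fundamental sequences for the limits $\la<\La$ is \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(F1)] $\la[x]<\la[x+1]<\la$.
\item[(F2)] If $\be$ is a limit and $\la[x]<\be<\la$, then $\la[x]\le\be[1]$.
\item[(F3)] If $\be<\la$ and $N\be<x$, then $\be<\la[x]$.
\item[(F4)] $N\la\le N(\la[1])+1$.
\item[(F5)] If $f$ is a shift and $\mu$ is least with $\mu^f\ge\la$, then $\mu[x]^f<\la[f(x+1)^2]$.
\end{itemize}
\end{defi}
Condition (F2) is the Bachmann property. Only (F5) refers to base change.

\begin{lem}\label{tame}
\begin{enumerate}
\item For every $\La$ the sequences $\la[x]:=\max\{\be<\la:N\be<N\la+x\}$ are tame.
\item For $\La=\eo$ the standard sequences are tame. These are given by $\om^{\de+1}[x]=\om^\de\cdot x$ and, for limits $\de$, by $\om^\de[x]=\om^{\de[x]}$, applied to the last summand.
\end{enumerate}
\end{lem}
Proof. We begin with the first assertion. Conditions (F1) and (F3) follow from $N(\be+1)=N\be+1$. If $\la[x]<\be<\la$, then $N\be\ge N\la+x>N(\la[x])$, which gives (F2). Lemma \ref{circ} gives $\la^\circ\le\la[x]$ for all $x$, and with it (F4).

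For (F5) write $w(\mu)=usv$ as above, and let $f$ fix the two letters. Since $(\mu^\circ)^f<\la\le\mu^f$, the code of $\la$ begins with $u^ft$ for some $t\ge f(s^-)$. As $\la\ne(\mu^\circ)^f$, it follows that $N((\mu^\circ)^f)<N\la$. The code of $\mu[x]$ is $us^-$ followed by a word of weight at most $x$. That word has at most $x$ symbols of positive weight, and $f$ gives each of them weight at most $f(x+1)$. Hence
\[
N(\mu[x]^f+1)\le N\la+x\cdot f(x+1)<N\la+f(x+1)^2.
\]
Since $\mu[x]^f+1<\la$, this proves (F5).

In the second assertion (F1)--(F3) are well known (see \cite[Section 3]{Fast}), and (F4) is an immediate induction. For (F5) it suffices, by (F1), to prove the following by induction on $\mu$:
\begin{quote}
If $\mu,\la$ are limits and $\mu[y]^f<\la\le\mu^f$ for all $y$, then $\mu[x]^f\le\la[f(x)]$ for all $x\ge1$.
\end{quote}
Write $\mu=\ga+\om^\de$ with $\ga$ a multiple of $\om^\de$. Put $\rho=\de_0^f+1$ if $\de=\de_0+1$, and $\rho=\sup_y\de[y]^f$ otherwise. Then $\sup_y\mu[y]^f=\ga^f+\om^\rho$. So $\la=\ga^f+\la_1$ with $\om^\rho\le\la_1<\om^{\de^f+1}$, and $\la[z]=\ga^f+\la_1[z]$. If $\la_1[1]\ge\om^\rho$ we are done. Otherwise $\la_1=\om^\tau$, where $\rho\le\tau\le\de^f$ and either $\tau=\rho$ is a successor or $\tau$ is a limit. In the first case $\mu[x]^f=\la[f(x)]$. In the second case $\de$ is a limit, and the induction hypothesis applies to $\de$ and $\tau$.\eop

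From now on we fix any tame system. We define the extended Ackermann functions by the recursion of \cite{W}, writing $A_\al(b)$ for $A_\al(k,b)$:
\[
A_0(b):=b+1,\qquad A_\al(b):=S_\al^{\,b+1}(0),\qquad S_\al(c):=A_{\al\pr c}^{\,k}(c)\qquad(\al>0).
\]
Upper indices denote iteration. For successors $(\be+1)\pr c:=\be$, and for limits
\[
\la\pr c:=\la[x_k],\qquad\text{where }x_0:=c\text{ and }x_{i+1}:=A_{\la[x_i]}(c).
\]
We put $A_\al(-1):=0$. In base $k+1$ we write $B_\al$, $\tilde S_\al$ and $\al\pr c_{k+1}$ for these objects.

\begin{lem}\label{basic}
\begin{enumerate}
\item $A_\al$ is strictly increasing and $A_\al(b)>b$. If $\al>0$ and $c=A_\al(b-1)$, then $c\ge b$ and $A_\al(b)>A_{\al\pr c}(b)$.
\item If $\la[x]<\be<\la$, then $\la[x]\le\be\pr c$ for all $c$, and $A_{\la[x]}(b)<A_\be(b)$. The numbers $x_i$ increase strictly.
\item If $\al<\be$ and $N\al\le b+2$, then $\al\le\be\pr c$ for all $c\ge b$, and $A_\al(b)<A_\be(b)$.
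\item $N\al<A_\al(0)$.
\item $A_\al(b)\ge k(b+1)$ for $\al\ge1$, and $A_\al(b)\ge k^{k(b+1)}$ for $\al\ge2$.
\end{enumerate}
\end{lem}
Proof. The first assertion follows by induction on $\al$, using $S_\al(c)>c$.

In the second, $\la[x]\le\be\pr c$ follows from (F1) and (F2), since $x_k\ge1$. The next inequality follows by induction on $\be$ from the first assertion. So $A_{\la[x]}(c)$ increases strictly with $x$ and therefore exceeds $x$. This gives $x_{i+1}>x_i$.

In particular $x_k\ge c+3$. So the third assertion follows in the same way from (F3).

The fourth is proved by induction on $\al$. For limits, $A_\la(0)>A_{\la[1]}(0)>N(\la[1])\ge N\la-1$. The last assertion is a direct computation for $\al=1,2$, and the third assertion extends it to larger $\al$.\eop

\begin{lem}\label{twobases}
\begin{enumerate}
\item $A_\al(b)\le B_\al(b)$. If $\al>0$, $c\le d$ and $\ga=\al\pr d_{k+1}$, then $S_\al(c)\le B_\ga^k(d)$.
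\item If $1\le\al\le\be$, $c\le d$ and $N\al\le d$, then $S_\al(c)-c\le\tilde S_\be(d)-d$.
\item $B_{\de+1}(0)\ge(B_\de(0)+1)^2$.
\end{enumerate}
\end{lem}
Proof. We prove the first assertion by induction on $\al$. Let $\al$ be a limit, and let $x_i$ and $y_i$ be the numbers defining $\al\pr c$ and $\al\pr d_{k+1}$. The induction hypothesis and Lemma \ref{basic}(2) give $x_i\le y_i$ for all $i$. Hence $A_{\al\pr c}\le B_\ga$ pointwise. For successors this is just the induction hypothesis. In both cases $S_\al(c)\le B_\ga^k(d)\le\tilde S_\al(d)$, and iteration gives $A_\al\le B_\al$.

If $\be=1$, the second assertion says $k\le k+1$. Otherwise $\ga:=\be\pr d_{k+1}\ge1$, so
\[
\tilde S_\be(d)=B_\ga(B_\ga^k(d))\ge d+B_\ga^k(d).
\]
It remains to see that $S_\al(c)\le B_\ga^k(d)$. For $\al=\be$ this is the first assertion. For $\al<\be$ we have $\al\le\ga$, and $S_\al(c)\le\tilde S_\al(B_\al(d-1))=B_\al(d)\le B_\ga(d)$ by Lemma \ref{basic}(3).

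For the third assertion put $u=B_\de(0)$. If $\de=0$, it says $k+1\ge4$. If $\de=1$, it follows from $(k+1)^{k+1}\ge(k+2)^2$. If $\de\ge2$, then $B_{\de+1}(0)\ge B_\de(u)\ge4^{u+1}$.\eop

Let $m>0$. By Lemma \ref{basic}(4) there is a largest $\al$ with $A_\al(0)\le m$. Let $b$ be largest with $A_\al(b)\le m$, and write $m=A_\al(b)+l$. We call $(\al,b,l)$ the \emph{$k$ normal form} and $\al$ the \emph{index} of $m$. Normal forms increase lexicographically with $m$. The number $b$ and all coefficients of $\al$ are below $m$. The positive numbers below $k$ are exactly those with index $0$.

Call $\al$ a \emph{$k$-record} if $A_\be(0)>A_\al(0)$ whenever $\al<\be<\La$.

\begin{lem}\label{record}
\begin{enumerate}
\item $\al$ is a $k$-record iff $\al\le\la\pr0$ for all limits $\la$ with $\al<\la<\La$. In this case $A_\be(0)\ge A_{\al+1}(0)$ for all $\be>\al$.
\item If $\al$ is a $k$-record and $\la[x]\le\al<\la$, then $\la[x]$ is a $k$-record.
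\item $(\al,b,l)$ is a $k$ normal form iff $\al$ is a $k$-record, $b<A_\al^{k-1}(0)$ and $l<A_\al(b+1)-A_\al(b)$.
\end{enumerate}
\end{lem}
Proof. For $\be>0$ we have $A_\be(0)=A_{\be\pr0+1}(0)>A_{\be\pr0}(0)$. Induction on $\be$ therefore shows:
\begin{quote}
If $\ga<\be$ and $\de\pr0\ge\ga$ for all $\de\in(\ga,\be]$, then $A_\be(0)\ge A_{\ga+1}(0)$.
\end{quote}
With $\ga=\al$ this shows that the condition in the first assertion is sufficient and implies the stated inequality. Conversely let $\la\pr0<\al<\la$. By Lemma \ref{basic}(2) we may take $\ga=\la\pr0$ and $\be=\al$. We get $A_\al(0)\ge A_\la(0)$, so $\al$ is not a record.

For the second assertion let $\de>\la[x]$ be a limit. If $\de>\al$, then $\de\pr0\ge\al\ge\la[x]$. If $\de\le\al$, then $\de\pr0\ge\la[x]$ by Lemma \ref{basic}(2).

The third assertion follows from the first, since $A_{\al+1}(0)=A_\al(A_\al^{k-1}(0))$.\eop

\begin{defi}
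We define three base changes $g=g_k$ from $k$ to $k+1$ by recursion. Put $g(0):=0$. If $m$ has $k$ normal form $(\al,b,l)$, put $g(m):=B_{\al^*}(b^*)+l$, where
\begin{enumerate}
\item $\al^*=\al^g$ and $b^*=g(b)$ for the first base change,
\item $\al^*=\al$ and $b^*=g(b)$ for the second,
\item $\al^*=\al^g$ and $b^*=b$ for the third.
\end{enumerate}
\end{defi}

The next lemma is the main result of this section.

\begin{lem}\label{main}
Each base change $g$ is well defined and strictly increasing, and it fixes the numbers below $k$. If $m$ has $k$ normal form $(\al,b,l)$, then $g(m)$ has $k+1$ normal form $(\al^*,b^*,l)$.
\end{lem}
Proof. We use induction on $m$. For $m<k$ we get $g(m)=m$, and everything is clear. Let $m\ge k$ and assume the assertions below $m$. In particular $g(n)\ge n$ for $n<m$.

For the second base change let $f$ be the identity. For the other two let $f$ be the shift that agrees with $g$ below $m$ and then increases in steps of one. In each case $f\le g$ below $m$, and $\ga^*=\ga^f$ for the index $\ga$ of any positive number up to $m$. Since $f$ fixes the coefficients of $\La$, we have $\al^f<\La$. We check the three conditions of Lemma \ref{record}(3).

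\emph{Step 1: $\al^f$ is a $(k+1)$-record.} Let $\la$ be a limit with $\al^f<\la<\La$, and let $\mu$ be least with $\mu^f\ge\la$. Then $\mu$ is a limit and $\al<\mu<\La$. Put
\[
x_0=y_0=0,\qquad x_{i+1}=A_{\mu[x_i]}(0),\qquad y_{i+1}=B_{\la[y_i]}(0).
\]
Since $\al$ is a $k$-record, there is a least $j\le k$ with $\al\le\mu[x_j]$. We claim that
\begin{equation}\label{inv}
f(x_i+1)^2\le y_{i+1}\qquad\text{for all }i\le j.
\end{equation}
This is clear for $i=0$. Assume it for some $i<j$, and put $\de=\mu[x_i]<\al$. By Lemma \ref{record}(2), $\de$ is a $k$-record. Thus $x_{i+1}=A_\de(0)$ has normal form $(\de,0,0)$, and $x_{i+1}+1<A_{\de+1}(0)\le m$. If $\de>0$, then $x_{i+1}+1$ has normal form $(\de,0,1)$. If $\de=0$, then $x_{i+1}+1=2$. In both cases the main induction hypothesis shows that $\de^f$ is a $(k+1)$-record and that
\[
f(x_{i+1}+1)\le g(x_{i+1}+1)=B_{\de^f}(0)+1.
\]
By (F5) and (\ref{inv}) we have $\de^f<\la[y_{i+1}]$. Lemmas \ref{record}(1) and \ref{twobases}(3) now give
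\[
y_{i+2}\ge B_{\de^f+1}(0)\ge(B_{\de^f}(0)+1)^2\ge f(x_{i+1}+1)^2.
\]
This proves the claim. One more application of (F5) yields
\[
\al^f\le\mu[x_j]^f<\la[y_{j+1}]\le\la[y_{k+1}]=\la\pr0_{k+1},
\]
as Lemma \ref{record}(1) requires.

\emph{Step 2: $b^*<B_{\al^f}^k(0)$.} We show by induction on $j$ that $n<m$ and $n<A_\al^j(0)$ imply $g(n)<B_{\al^f}^j(0)$. We may assume $j,n>0$. Let $n$ have normal form $(\ga,b_1,l_1)$, so $\ga\le\al$. If $\ga<\al$, then $g(n)$ has index $\ga^f<\al^f$, and so $g(n)<B_{\al^f}(0)$. If $\ga=\al$, then $b_1<A_\al^{j-1}(0)$. Hence $b_1^*\le g(b_1)<B_{\al^f}^{j-1}(0)$, and $g(n)<B_{\al^f}(b_1^*+1)\le B_{\al^f}^j(0)$. Taking $n=b$ and $j=k-1$, and using $b^*\le g(b)$, finishes this step.

\emph{Step 3: $l<B_{\al^f}(b^*+1)-B_{\al^f}(b^*)$.} We may assume $l>0$. Then $c=A_\al(b)$ is below $m$ and has normal form $(\al,b,0)$. So $d=B_{\al^f}(b^*)=g(c)\ge c>N\al$. By Lemma \ref{twobases}(2), $l<S_\al(c)-c\le\tilde S_{\al^f}(d)-d$.

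Thus $(\al^*,b^*,l)$ is a normal form. On the normal forms of numbers up to $m$, the map $(\ga,b_1,l_1)\mapsto(\ga^f,b_1^*,l_1)$ preserves the lexicographic order. Hence $g(m-1)<g(m)$.\eop

\begin{defi}
Fix one of the three base changes. Put $m_0:=m$. Put $m_{i+1}:=g_{k_0+i}(m_i)-1$ if $m_i>0$, and $m_{i+1}:=0$ otherwise. The corresponding \emph{Goodstein principle for $\La$} is the statement $(\forall m)(\exists i)[m_i=0]$.
\end{defi}
For $\La=\eo$, $k_0=3$ and the standard sequences, these are the three principles of \cite[Section 3]{W}.

\section{Giant and illusionary giant Goodstein sequences up to $\Pi^1_1$ transfinite recursion}

We use the following standard facts on the arithmetic of terms. The multiples of $\Om$ are the terms without a countable summand, including $0$.
\begin{itemize}
\item[(A1)] Let $\mu>0$, let $\zeta$ be a multiple of $\Om$, and let $\ga<\Om$. Then $\psi_\mu(\zeta+\ga)\in OT$ iff $\psi_\mu(\zeta)\in OT$, and in this case $\psi_\mu(\zeta+\ga)=\psi_\mu(\zeta)\cdot\om^\ga$.
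\item[(A2)] The countable epsilon numbers in $OT$ are its terms $\psi_0(\zeta)$ with $\zeta$ a positive multiple of $\Om$. Sums, powers of $\om$ and Cantor normal forms of countable terms are primitive recursive.
\item[(A3)] $\Om\cdot\nu$ arises from $\nu$ by replacing each countable summand $\om^\ga$ by $\psi_1(\ga)$, and each summand $\psi_1(\xi)$ with $\xi<\Om\cdot\om$ by $\psi_1(\Om+\xi)$. The other summands are unchanged.
\end{itemize}
So $s(\Om\cdot\nu):=1+\nu$ defines an order isomorphism from the multiples of $\Om$ onto the positive terms.

\begin{defi}
Let $h$ be a strictly increasing map from a set of positive integers to positive countable terms. For terms whose coefficients lie in the domain of $h$ we define the \emph{lift} $L=L_h$ by
\[
L\Big(\sum_i\psi_{\mu_i}(\xi_i)\cdot n_i\Big):=\sum_i\psi_{s(L\mu_i)}(L\xi_i)\cdot h(n_i).
\]
The products on the right are expanded by (A1).
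\end{defi}

\begin{lem}\label{lift}
\begin{enumerate}
\item $L$ is an order embedding into the multiples of $\Om$ in $OT$. Moreover $\psi_\sigma(\xi)\in OT$ iff $\psi_{s(L\sigma)}(L\xi)\in OT$.
\item Every multiple $\zeta$ of $\Om$ has a finite set of countable \emph{$\Om$-coefficients} such that $\zeta=L_h\xi$ for a unique $\xi$ whenever the range of $h$ contains this set. A change of $h$ only renames the coefficients of $\xi$.
\item $G_0\zeta$ is the union of $G_1\zeta$ and of the sets $G_0\pi$ for finitely many countable additive principal numbers $\pi$. Each $\pi$ is at most some $\Om$-coefficient of $\zeta$. Each $\Om$-coefficient is generated from $0$ and these $\pi$ by addition and $\ga\mapsto\om^\ga$.
\end{enumerate}
\end{lem}
Proof. We prove the first assertion by induction on terms. Order preservation is clear, because $L\eta<L\xi$ implies $L\eta+\ga<L\xi$ for countable $\ga$. By (A1) it remains to prove the equivalence.

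Put $\tau=s(L\sigma)$, and call ordinals below $\Om\cdot\om$ small. By (A3), $G_\tau s(\theta)=G_\tau\theta$ if $\tau>1$ or $\theta=0$. Otherwise the two sets differ only in small elements. A summand $\psi_\mu(\eta)\cdot n$ lifts to summands $\psi_{s(L\mu)}(L\eta+\ga)$ with $\ga$ countable, and $\mu\ge\sigma$ iff $s(L\mu)\ge\tau$. Hence $G_\tau L\xi$ consists of terms $L\eta+\ga$ with $\eta\in G_\sigma\xi$ and $\ga$ countable, and every such $\eta$ occurs. There is one exception: if $\sigma=0$ and $\xi$ contains a nonzero subscript, this description holds only up to small elements.

Since $L\eta+\ga<L\xi$ iff $\eta<\xi$, the equivalence follows outside the exceptional case. In that case, if $\xi$ is uncountable, then $L\xi\ge\Om_2$ and small elements do not matter. If $\xi$ is countable, an outermost summand with nonzero subscript belongs to an uncountable $\eta\in G_0\xi$. Then $\eta>\xi$ and $L\eta\ge\Om_2>L\xi$, so both sides fail.

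For the second assertion use (A1) to group the summands of $\zeta$ as
\[
\zeta=\sum_i\psi_{s(\theta_i)}(\zeta_i)\cdot\chi_i,
\]
where the $\theta_i,\zeta_i$ are multiples of $\Om$, the pairs $(\theta_i,\zeta_i)$ decrease strictly, and $0<\chi_i<\Om$. The $\Om$-coefficients of $\zeta$ are the $\chi_i$ and, recursively, those of the $\theta_i$ and $\zeta_i$. The recursion stops, because every summand of $\theta_i$ that is not a summand of the subscript $s(\theta_i)$ lies below $\Om^\om$, where the claim is evident. The term $\xi$ is read off from this decomposition. It lies in $OT$ by the first assertion.

For the third assertion take as $\pi$ the countable summands that the recursion for $G_1\zeta$ meets and skips. Each is $1$, or a summand of an $\Om$-coefficient, or a summand of an exponent in the Cantor normal form of one. Conversely, the $\Om$-coefficients were assembled from these summands by sums and powers of $\om$.\eop

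\begin{defi}
If $\La<\Theta$, write $\La=\psi_0(\kappa)$ as in (A2), and put $\kappa^+:=L_{\rm id}\kappa$ and $\La^+:=\psi_0(\kappa^+)$. Put $\Theta^+:=\Theta$. We write $\Gamma:=\La^+$ for the first and third principles, and $\Gamma:=\La$ for the second.
\end{defi}

By Lemma \ref{lift}, $\La^+\in OT$ when $\La<\Theta$, since all $\Om$-coefficients of $\kappa^+$ are finite. Also $\kappa^+$ is a multiple of $\Om_2$. From $L_{\rm id}n=\Om\cdot n$ and $L_{\rm id}\om=\Om^2$ we get
\[
(\Om_n)^+=\Om_{n+1},\qquad(\Om_\om)^+=\Om_\Om,\qquad(\Om_{\om+1})^+=\Om_{\Om+1}.
\]
We have $s(L_{\rm id}\mu)>\mu$ for all $\mu$. This is clear for countable $\mu$, and for uncountable $\mu$ it follows by induction from the leading subscript. So $\kappa^+$ has a larger leading subscript than $\kappa$, and $\La^+>\La$ for every $\La<\Theta$.

\begin{defi}
Put $o_k(m):=m$ for $m<k$. If $m\ge k$ has $k$ normal form $(\al,b,l)$, put
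\[
o_k(m):=P(\al)+\om\cdot\bar b+l.
\]
Here $\bar b=o_k(b)$ for the first and second principles, and $\bar b=b$ for the third. For the second principle $P(\al):=\om^{\om+\al}$. For the other two, let $\psi_0(\xi)$ be the leading summand of $\al$ and put
\[
P(\al):=\psi_0(\rho(\al)),\qquad\rho(\al):=L_{o_k}\xi+L_{o_k}\al.
\]
\end{defi}

\begin{lem}\label{assign}
\begin{enumerate}
\item $o_k$ is a well defined, strictly increasing map from $\mathbb N$ into $\Gamma$.
\item $o_{k+1}(g_k(m))=o_k(m)$.
\end{enumerate}
\end{lem}
Proof. We prove the first assertion by induction on $m$, together with the claim that $P(\al)$ is the leading summand of $o_k(m)$ for $m\ge k$. By the induction hypothesis the lift $L=L_{o_k}$ is available for coefficients below $m$.

Consider the first or third principle. The map $\rho$ is strictly increasing, since $\xi$ increases weakly with $\al$ and $L\al$ increases strictly. We check that $G_0\rho(\al)<\rho(\al)$. Lemma \ref{lift}(1) gives $G_1L\xi<L\xi$. It also shows that the summands of $L\al$ are terms $\psi_1(\theta)\in OT$ with $\theta<L\xi+\Om$. Therefore
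\[
G_1\rho(\al)<L\xi+\Om\le\rho(\al).
\]
By Lemma \ref{lift}(3), any other element of $G_0\rho(\al)$ is at most some $\theta$ such that $\psi_0(\theta)\le o_k(c)$ for a coefficient $c$ of $\al$. Since $c<A_\al(0)$, either $c<k$ or $c$ has an index $\ga$ with $0<\ga<\al$. So $\theta=0$ or $\theta\le\rho(\ga)$, and in both cases $\theta<\rho(\al)$. Hence $P(\al)\in OT$.

If $\La=\psi_0(\kappa)$, then $\xi<\kappa$. As $o_k$ fixes the coefficients of $\kappa$, we get $L\xi<\kappa^+$. Since $L\al<\Om_2$ and $\kappa^+$ is a multiple of $\Om_2$, it follows that $\rho(\al)<\kappa^+$.

For all three principles we now know that $P(\al)$ is additive principal, that $\om^\om\le P(\al)<\Gamma$, and that $P$ increases strictly. Either $b<k$ or $b$ has index at most $\al$, so $\bar b<P(\al)\cdot\om$. Since $\om\cdot P(\al)=P(\al)$, we obtain
\[
P(\al)\le o_k(m)<P(\al)\cdot\om<\Gamma.
\]
So $o_k$ respects the lexicographic order of normal forms, which proves the first assertion.

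The second assertion follows by induction on $m$ from Lemma \ref{main}. The induction hypothesis gives $L_{o_{k+1}}(\al^g)=L_{o_k}\al$, and likewise for $\xi$.\eop

The scheme $\TI(\al)$ is transfinite induction up to $\al$ for all arithmetical formulas. The theory $\PRA+\TI(<\Gamma)$ has $\TI(\al)$ for each $\al<\Gamma$. In statements about provability we assume that the fundamental sequences are primitive recursive and provably tame in $\PRA+\TI(\La)$. Both systems of Lemma \ref{tame} have these properties.

\begin{theo}\label{term}
All three Goodstein principles for $\La$ are true. The first and third are provable in $\PRA+\TI(\La^+)$, and the second is provable in $\PRA+\TI(\La)$.
\end{theo}
Proof. Let $k=k_0+i$ and $m_i>0$. Lemma \ref{assign} gives
\[
o_{k+1}(m_{i+1})<o_{k+1}(g_k(m_i))=o_k(m_i)<\Gamma.
\]
The preceding lemmas use only arithmetical transfinite induction up to $\La$, and $\La\le\Gamma$.\eop

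We turn to independence. The first step is to represent every ordinal below $\Gamma$ by numbers, in a way that commutes with base change.

\begin{lem}\label{code}
There is a primitive recursive $K:\Gamma\to\mathbb N$, and there are numbers $e_k(\ga)$ for $\ga<\Gamma$ and $k\ge K(\ga)$, with the following properties.
\begin{enumerate}
\item $e_k$ is strictly increasing on its domain.
\item If $\ga$ is finite, then $e_k(\ga)=\ga<k$. Otherwise $e_k(\ga)=A_{I_k(\ga)}(0)$ for a $k$-record $I_k(\ga)\ge\om$.
\item $g_k(e_k(\ga))=e_{k+1}(\ga)$.
\end{enumerate}
\end{lem}
Proof. For the second principle take $K(\ga)=N\ga+k_0$ and $I_k(\ga)=\ga$. This is a $k$-record by Lemmas \ref{basic}(3) and \ref{record}(1).

Consider the other two principles, and let $\ga<\La^+$ be infinite. Let $\psi_0(\zeta)$ be the largest epsilon number not above $\ga$, and put $\zeta=0$ if there is none. If $\ga$ is an epsilon number, put $\de=\eta=0$. Otherwise write $\ga=\om^\de+\eta$, where $\om^\de$ is the first summand of the Cantor normal form. The \emph{components} of $\ga$ are $\de$, $\eta$ and the $\Om$-coefficients of $\zeta$. Finite ordinals have no components.

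All components are below $\ga$. For the $\Om$-coefficients this follows from Lemma \ref{lift}(3), because $G_0\zeta<\zeta$ forces each $\pi$ below the epsilon number $\psi_0(\zeta)$. Let $X(\ga)$ be the closure of $\{\ga\}$ under components. It is finite and primitive recursive in $\ga$, since the epsilon numbers in the hereditary Cantor normal forms of the $\Om$-coefficients are shorter terms than $\psi_0(\zeta)$.

Assume that $e_k$ is defined and increasing on the components. Let $\xi$ satisfy $L_h\xi=\zeta$, where $h(e_k(\chi))=\chi$ for the $\Om$-coefficients $\chi$. Put
\[
I_k(\ga):=J(\xi)+\om\cdot e_k(\de)+e_k(\eta),\qquad
J(\xi):=\begin{cases}\om^2\cdot\xi&\text{if }\xi<\om,\\ \psi_0(\xi)&\text{otherwise.}\end{cases}
\]
If $\zeta>0$, then $G_1\zeta\subseteq G_0\zeta<\zeta$, so $\psi_0(\xi)\in OT$ by Lemma \ref{lift}(1). If $\La=\psi_0(\kappa)$, then $\zeta<\kappa^+$ gives $\xi<\kappa$, since $e_k$ fixes the coefficients of $\kappa$. Hence $\om\le I_k(\ga)<\La$.

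Every coefficient of $I_k(\ga)$ is $1$, $2$, or $e_k(\chi)$ for a component $\chi$. The number of occurrences of coefficients does not depend on $k$. Let $K(\ga)$ be the least $k\ge k_0$ that exceeds $|X(\ga)|+2$, all finite members of $X(\ga)$, and these numbers of occurrences for all infinite members of $X(\ga)$. For finite $\ga$ we use the same definition. Then $K(\chi)\le K(\ga)$ for all $\chi\in X(\ga)$.

We show that $I_k$ is strictly increasing and takes $k$-records as values. Both claims are proved together, by induction along any finite subset of the domain of $e_k$ that is closed under components. They imply that $e_k$ is increasing, as the construction requires.

Infinite ordinals $\ga$ are ordered as their triples $(\zeta,\de,\eta)$ are ordered lexicographically. Also $\xi<\xi'$ implies $J(\xi)+\om^2\le J(\xi')$. So $I_k$ is increasing by Lemma \ref{lift}(1) and the induction hypothesis.

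Let $\ga_1<\cdots<\ga_r=\ga$ be the infinite members of $X(\ga)$, and put $\al_i=I_k(\ga_i)$. Let $\la$ be a limit with $\al_r<\la<\La$, and put $x_0=0$ and $x_{i+1}=A_{\la[x_i]}(0)$. We claim that $N\al_i<x_{i+3}$ for $1\le i\le r$. Since $x_3\ge3$, condition (F3) gives $\la[x_3]>2$. So $x_4\ge k^k>k^2>N\al_1$. Assume the claim for some $i<r$. Then $\al_i<\la[x_{i+3}]$ by (F3), and $\al_i$ is a record by the induction hypothesis. Therefore
\[
x_{i+4}\ge A_{\al_i+1}(0)\ge A_{\al_i}(e_k(\ga_i))>k\cdot e_k(\ga_i)\ge N\al_{i+1}.
\]
The last step holds because $\al_{i+1}$ has fewer than $k$ coefficients, each at most $e_k(\ga_i)$. This proves the claim. Thus $\al_r<\la[x_{r+3}]\le\la[x_k]$, and $\al_r$ is a record by Lemma \ref{record}(1).

Finally, $e_k(\ga)$ has normal form $(I_k(\ga),0,0)$. Induction along $X(\ga)$ gives $I_k(\ga)^g=I_{k+1}(\ga)$, and with it the third assertion.\eop

Put $t(n):=A_n(n,n)$. This Ackermann function eventually dominates every primitive recursive function.

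\begin{lem}\label{sim}
\begin{enumerate}
\item Suppose a Goodstein sequence has value at least $n+j$ at base $k$. Then at base $k+j$ its value is at least $g_{k+j-1}\circ\cdots\circ g_k(n)$.
\item Let $\Gamma>\be_0>\cdots>\be_r\ge\om$ and $k\ge K(\be_0),K(\be_1)$. Assume that $K(\be_{i+2})\le t(n)$ whenever $i+2\le r$ and $n\ge k+i$. Then a Goodstein sequence with value at least $e_k(\be_0)$ at base $k$ stays positive for at least $r$ more steps.
\end{enumerate}
\end{lem}
Proof. The first assertion follows by induction on $j$ from $g(n+j)-1\ge g(n)+j-1$.

For the second, suppose that $i<r$ and that the value is at least $e_n(\be_i)$ at a base $n\ge\max\{k+i,K(\be_i),K(\be_{i+1})\}$. This holds for $i=0$ and $n=k$. Put $\al=I_n(\be_{i+1})$ and $e=e_n(\be_{i+1})\ge n$. In base $n$, Lemmas \ref{record}(1) and \ref{basic} give
\[
e_n(\be_i)\ge A_{\al+1}(0)\ge A_\al(A_\al(e))\ge e+A_\al(n)\ge e+t(n).
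\]
By the first assertion and Lemma \ref{code}(3), the value at base $n'=n+t(n)$ is at least $e_{n'}(\be_{i+1})$. If $i+2\le r$, then $n'\ge K(\be_{i+2})$, so the argument can be repeated.\eop

We use two consequences of the theory of descent recursion of Friedman and Sheard \cite{FS}.
\begin{itemize}
\item[(D1)] If $F$ is provably recursive in $\PRA+\TI(<\Gamma)$, there are $\be<\Gamma$ and a primitive recursive $H$ with $\be>H(m,0)>\cdots>H(m,F(m))$ for all $m$.
\item[(D2)] Over $\PRA$, the absence of infinite primitive recursive descending sequences in $\Gamma$ implies the one consistency of $\PRA+\TI(<\Gamma)$.
\end{itemize}

\begin{theo}\label{indep}
\begin{enumerate}
\item For each of the three principles, $\ell(m):=\min\{i:m_i=0\}$ eventually dominates every provably recursive function of $\PRA+\TI(<\Gamma)$. Hence the first and third principles are unprovable in $\PRA+\TI(<\La^+)$, and the second is unprovable in $\PRA+\TI(<\La)$.
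\item Let $\La<\Theta$. Over $\PRA+\TI(\La)$, the first and third principles are each equivalent to the one consistency of $\PRA+\TI(<\La^+)$.
\end{enumerate}
\end{theo}
Proof. Given $F$, take $\be$ and $H$ from (D1). Put
\[
\be_0=\om+\be+1,\qquad\be_1=\om+\be,\qquad\be_{i+2}=\om+H(m,i)\quad(i\le F(m)).
\]
There is an increasing primitive recursive $p$ with $K(\be_{i+2})\le p(m+i)$. Fix $k_1\ge K(\be_0),K(\be_1)$ and $n_0=e_{k_1}(\be_0)$. These do not depend on $m$.

Let $m$ be large and put $k=k_0+m-n_0\ge k_1$. Changing the base of $n_0$ successively from $k_0$ to $k_1$ gives a number that is at least $n_0=e_{k_1}(\be_0)$. By monotonicity, continuing up to base $k$ gives at least $e_k(\be_0)$. So by Lemma \ref{sim}(1), the sequence starting with $m$ has value at least $e_k(\be_0)$ at base $k$. For $n\ge k+i$ we have $p(m+i)\le p(n+n_0)\le t(n)$, since $m$ is large. Lemma \ref{sim}(2) now gives $\ell(m)>F(m)$. A theory that proves the principle has $\ell$ among its provably recursive functions, so the first assertion follows.

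For the second assertion we argue in $\PRA+\TI(\La)$, which proves Lemmas \ref{basic}--\ref{sim}. Suppose that $\be_0>\be_1>\cdots$ is an infinite primitive recursive sequence below $\La^+$. After adding $\om$ on the left we may assume that its members are infinite. For large $k$ the hypotheses of Lemma \ref{sim}(2) hold for all $r$ at once. By Lemma \ref{sim}(1), the sequence starting with $e_k(\be_0)+k-k_0$ has value at least $e_k(\be_0)$ at base $k$, so it never reaches zero. Thus the principle implies one consistency, by (D2).

Conversely, given $m$, compute $\be=o_{k_0}(m)+1<\La^+$. The theory $\PRA+\TI(<\La^+)$ verifies this computation and contains $\TI(\La)$ and $\TI(\be)$. So the proof of Theorem \ref{term} yields a proof of the $\Sigma_1$ sentence $(\exists i)[m_i=0]$ in that theory. By one consistency this sentence is true.\eop

To pass to familiar theories we quote their ordinal analyses. Each theory below has the same $\Pi^0_2$ theorems as $\PRA+\TI(<\Gamma)$ for the stated $\Gamma$.
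\begin{itemize}
\item For $\ID_n$ it is $\psi_0(\Om_{n+1})$, where $\ID_0=\mathrm{PA}$. For $\Pi^1_1\text{-}\mathrm{CA}_0$ it is $\psi_0(\Om_\om)$, and for $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$ it is $\psi_0(\Om_{\om+1})$. See \cite{BFPS,B86,B87}, and note that $\psi_0(\Om_{\nu+1})=\psi_0(\varepsilon_{\Om_\nu+1})$ for $0<\nu\le\om$.
\item For $\Pi^1_1\text{-}\mathrm{TR}_0$ it is $\Theta$ \cite{RathjenD}. That analysis uses a different notation system, and we rely on the usual identification of its ordinal with $\Theta$. Only the last assertion of the corollary depends on this.
\end{itemize}

\begin{cor}
\begin{enumerate}
\item Let $n<\om$ and $\La=\psi_0(\Om_{n+1})$. The first and third principles are provable in $\PRA+\TI(\psi_0(\Om_{n+2}))$ but not in $\ID_{n+1}$. The second is provable in $\ID_{n+1}$ but not in $\ID_n$.
\item Let $\La=\psi_0(\Om_\om)$. The first and third principles have ordinal $\psi_0(\Om_\Om)$ and are unprovable in $\Pi^1_1\text{-}\mathrm{CA}+\mathrm{BI}$. The second is provable in that theory but not in $\Pi^1_1\text{-}\mathrm{CA}_0$.
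\item For $\La=\Theta$ all three principles are true and unprovable in $\Pi^1_1\text{-}\mathrm{TR}_0$.
\end{enumerate}
\end{cor}

For every epsilon number $\La<\Theta$, then, the first and third principles are giant: their strength exceeds the induction up to $\La$ that is used to define them. The second is an illusionary giant. At $\La=\Theta$ all three have ordinal $\La$.

The theorems apply to every tame system of fundamental sequences. Above $\eo$ we have verified tameness only for the norm based sequences, and not for the sequences defined by recursion on Buchholz's terms.

\end{document}
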